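\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Balian-Low Theorem for Schauder Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the generator of a Gabor Schauder basis on the integer lattice can be localized, with no restriction on the order in which the basis is listed. In every dimension the critical moment is the third. On the line we find the exact range of nonsymmetric moments, and we extend the obstruction to Gabor subspaces with an additional time-frequency shift, for lattices of any density. The reason is that a sufficiently localized Gabor system on a lattice cannot be a conditional basis of its closed linear span.
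\end{abstract}

\maketitle

\section{Introduction}

Uniqueness of Gabor expansions and good time-frequency localization are competing demands. For orthonormal bases the conflict is expressed by the Balian-Low theorem.

\begin{thm}[\cite{balian,low}]\label{t:classical}
The generator of an orthonormal basis $\{e^{2\pi inx}g(x-m):m,n\in\Z\}$ of $L^2(\R)$ satisfies
$$
\Big(\int|x|^2|g(x)|^2\,dx\Big)\cdot\Big(\int|\omega|^2|\wh g(\omega)|^2\,d\omega\Big)=\infty .
$$
\end{thm}

The conclusion persists for Riesz bases. Uniqueness of expansions, however, asks for less. A sequence is a \emph{Schauder basis} if every vector is the sum of exactly one norm convergent series in its elements, and this property may depend on their order. Heil and Powell \cite{hp1} discovered that such bases allow better localization than Riesz bases. We determine how much better. The simplest case of our results is the following.

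\begin{thm}\label{t:simple}
If the functions $e^{2\pi inx}g(x-m)$, $m,n\in\Z$, listed in some order, form a Schauder basis of $L^2(\R)$, then
$$
\Big(\int|x|^3|g(x)|^2\,dx\Big)\cdot\Big(\int|\omega|^3|\wh g(\omega)|^2\,d\omega\Big)=\infty .
$$
The exponent $3$ cannot be replaced by a smaller one.
\end{thm}

To compare this with earlier work, write $\pi(x,\omega)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. Let $(g,\Lambda)$ denote the Gabor system $\{\pi(\lambda)g:\lambda\in\Lambda\}$ and $\calG(g,\Lambda)$ its closed linear span. For $0<p\le q<\infty$ consider the condition
\begin{equation}\label{e:pq}
\Big(\int|x|^q|g(x)|^2\,dx\Big)\cdot\Big(\int|\omega|^p|\wh g(\omega)|^2\,d\omega\Big)=\infty .
\end{equation}
The restriction $p\le q$ costs nothing, since the Fourier transform exchanges the two factors. Schauder bases lie between two classes of systems for which the range of \eqref{e:pq} is known.

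\begin{thm}[\cite{gautam} and \cite{dj,hp2}]\label{t:known}
Let $g\in L^2(\R)$ and $p\le q$. If $(g,\Z^2)$ is a Riesz basis of $L^2(\R)$, then \eqref{e:pq} holds for $\frac1p+\frac1q\le1$. If it is complete and minimal, then \eqref{e:pq} holds for $\frac3p+\frac1q\le1$.
\end{thm}

Nitzan and Olsen \cite{no1} connected these two statements by a scale of systems with lower $\ell^r$ estimates. For frames on higher dimensional lattices see the recent classification in \cite{cp}.

Much less is known about Schauder bases. For a class of enumerations by rectangles, Heil and Powell \cite{hp1} characterized the basis property by a product $A_2$ condition on the Zak transform, and they showed that several forms of the Balian-Low theorem fail. Leshen \cite{leshen} showed that Theorem \ref{t:classical} itself fails for Schauder bases and proved an obstruction for compactly supported generators. For a general enumeration there is no $A_2$ characterization to work with. To our knowledge, the smallest exponent known to work in Theorem \ref{t:simple} was the exponent $4$ supplied by minimality. How far Schauder bases can be from Riesz bases is illustrated by the recent construction of a Schauder basis of $L^2(\R)$ consisting of translates \cite{flt}.

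Caragea, Lee, Pfander, and Philipp \cite{clpp} extended the first half of Theorem \ref{t:known} to subspaces. For a Riesz sequence on a lattice of rational density, they replaced completeness by the presence of one additional time-frequency shift of $g$ in $\calG(g,\Lambda)$. Our first main result has the same form and allows every lattice.

\begin{thm}\label{t:subspace}
Let $g\in L^2(\R)$ and let $\Lambda\subset\R^2$ be a lattice. Suppose that $(g,\Lambda)$, in some order, is a Schauder basis of $\calG(g,\Lambda)$, and that $\pi(z)g\in\calG(g,\Lambda)$ for some $z\notin\Lambda$. Then \eqref{e:pq} holds whenever $p\le q$ and
\begin{equation}\label{e:range}
\frac2p+\frac1q\le1 .
\end{equation}
Moreover, if $g$ has compact support, then $\int|\omega|^2|\wh g(\omega)|^2\,d\omega=\infty$.
\end{thm}

Thus Riesz bases, Schauder bases, and complete minimal systems correspond to the numerators $1$, $2$, and $3$.

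Theorem \ref{t:subspace} comes from a statement in which neither completeness nor invariance plays a role. Let $\calS_0(\R^d)$ be the Feichtinger algebra, and for $0<b<1$ put
$$
\calS_0^b(\R^d)=\big\{g\in\calS_0(\R^d):\ \|\pi(z)g-g\|_{\calS_0}\le C|z|^b\text{ for some $C$ and all }z\in\R^{2d}\big\}.
$$
By Lemma \ref{l:holder} below, this space contains the modulation space $M^1_b(\R^d)$.

\begin{thm}\label{t:rigid}
Let $\Lambda$ be a discrete subgroup of $\R^{2d}$ and let $g_1,\dots,g_r\in\calS_0^{1/2}(\R^d)$. If the family $\{\pi(\lambda)g_s:\lambda\in\Lambda,\ 1\le s\le r\}$, in some order, is a Schauder basis of its closed linear span, then it is a Riesz sequence.
\end{thm}

This yields a version of the Amalgam Balian-Low theorem. We call a set \emph{periodic} if it is a finite union of translates of one lattice.

\begin{cor}\label{c:periodic}
Let $\Lambda\subset\R^{2d}$ be periodic, and let $(g,\Lambda)$, in some order, be a Schauder basis of $L^2(\R^d)$. Then $g\notin\calS_0^{1/2}(\R^d)$. If $d=1$, the conclusions of Theorem \ref{t:subspace} hold.
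\end{cor}

When $d\ge2$, finite third moments do not imply $g\in\calS_0^{1/2}(\R^d)$, and the Zak transform need not be continuous. Nevertheless the critical exponent does not change.

\begin{thm}\label{t:higher}
Let $\Lambda=S\Z^{2d}$ with a symplectic matrix $S$, and let $(g,\Lambda)$, in some order, be a Schauder basis of $L^2(\R^d)$. Then
$$
\limsup_{R\to\infty}\,R^3\Big(\int_{|x|>R}|g(x)|^2\,dx+\int_{|\omega|>R}|\wh g(\omega)|^2\,d\omega\Big)=\infty .
$$
In particular, \eqref{e:pq} holds with $p=q=3$.
\end{thm}

For Riesz bases on $\Z^2$ the critical size of these tails is $R^{-2}$, see \cite{no2}. Our last theorem shows that the exponents above are optimal on the integer lattice.

\begin{thm}\label{t:sharp}
{\rm(a)} If $0<p\le q<\infty$ and $\frac2p+\frac1q>1$, then there is $g\in L^2(\R)$ for which the product in \eqref{e:pq} is finite and $(g,\Z^2)$, suitably ordered, is a Schauder basis of $L^2(\R)$.

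{\rm(b)} If $d\ge1$, $0<p<3$, and $0<b<\frac12$, then there is $g\in\calS_0^b(\R^d)$ with finite moments of order $p$ in time and frequency for which $(g,\Z^{2d})$, suitably ordered, is a Schauder basis of $L^2(\R^d)$. It is not a Riesz basis.
\end{thm}

The examples follow the familiar method of prescribing a power type zero of the Zak transform \cite{hp1,hp2,leshen,no1}, and we claim no novelty for the case $p=q$. For $p\ne q$ we enumerate along parallelograms instead of rectangles.

The new argument is the one that handles an arbitrary order. Averaging over the lattice turns a failure of the lower Riesz bound into a singular weight on a torus, for which the trigonometric system is still a basis. A second averaging, followed by the passage to a sublattice, leaves a single singular point. Finally, in any enumeration some initial segment cuts a given cube in half, and its boundary is too large for the partial sum operators to be bounded. Periodicity is used in an essential way, and we do not treat nonperiodic sets.

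Section \ref{s:prelim} fixes notation and relates moments to the spaces $\calS_0^b$. Section \ref{s:weights} contains the result on weighted trigonometric systems, which needs no time-frequency analysis. It is applied to Gabor systems in Section \ref{s:proofs}. The examples are constructed in Section \ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

The letter $C$ denotes constants that may change from line to line, and $1_A$ is the indicator function of $A$. An \emph{initial segment} of an enumerated set consists of its first $N$ elements, for some $N$. An enumerated family $(f_j)$ of nonzero vectors is a Schauder basis of its closed linear span if and only if there is $K$ such that
\begin{equation}\label{e:basis}
\Big\|\sum_{j\in A}c_jf_j\Big\|\le K\Big\|\sum_jc_jf_j\Big\|
\end{equation}
for all finitely supported $c$ and all initial segments $A$; see \cite[Chapter 5]{heil}. This property passes to subfamilies, and it is not affected by unimodular factors.

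The operator $\pi(z)\pi(\zeta)$ is a unimodular multiple of $\pi(z+\zeta)$, and
\begin{equation}\label{e:comm}
\pi(z)\pi(\zeta)=e^{2\pi i[z,\zeta]}\pi(\zeta)\pi(z),\qquad[(x,\omega),(x',\omega')]=\omega\cdot x'-x\cdot\omega'.
\end{equation}
Fix a Schwartz function $\varphi$ with $\|\varphi\|_2=1$ and put $V_\varphi f(\zeta)=\langle f,\pi(\zeta)\varphi\rangle$. We use the following standard facts \cite{gr}. For every Schwartz function $\psi$,
\begin{equation}\label{e:window}
|V_\psi f|\le|V_\varphi f|*|V_\psi\varphi| .
\end{equation}
The marginals of $|V_\varphi f(x,\omega)|^2$ are given by
\begin{equation}\label{e:marginal}
\int|V_\varphi f|^2\,d\omega=\int|f(t)|^2|\varphi(t-x)|^2\,dt,\qquad
\int|V_\varphi f|^2\,dx=\int|\wh f(\xi)|^2|\wh\varphi(\xi-\omega)|^2\,d\xi .
\end{equation}
The norm of the Feichtinger algebra is $\|f\|_{\calS_0}=\|V_\varphi f\|_{L^1}$. For a discrete subgroup $\Lambda$ of $\R^{2d}$,
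\begin{equation}\label{e:bessel}
\Big\|\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)f\Big\|_2\le C_\Lambda\|f\|_{\calS_0}\|c\|_{\ell^2}.
\end{equation}

For Theorem \ref{t:higher} we need a second norm. Split $\zeta\in\R^{2d}$ into $\zeta_1=(x_1,\omega_1)$ and the remaining coordinates $\zeta'$, and set
$$
\|F\|_Y=\int_{\R^2}\Big(\int|F(\zeta_1,\zeta')|^2\,d\zeta'\Big)^{1/2}d\zeta_1,\qquad\|f\|_*=\|V_\varphi f\|_Y .
$$
For $d=1$ this is the norm of $\calS_0$. Both $\|\cdot\|_{\calS_0}$ and $\|\cdot\|_*$ are invariant under time-frequency shifts. By \eqref{e:window}, another choice of $\varphi$ gives equivalent norms.

\begin{lem}\label{l:holder}
Let $X$ be $L^1$ or $Y$, let $0<b<1$, and let $g\in L^2(\R^d)$ satisfy $\|1_{\{|\zeta|>R\}}V_\varphi g\|_X=O(R^{-b})$ as $R\to\infty$. Then $V_\varphi g\in X$ and $\|V_\varphi(\pi(z)g-g)\|_X\le C|z|^b$.
\end{lem}
\begin{proof}
The first claim holds because $V_\varphi g$ is bounded. For the second we may assume $0<|z|\le1$. Put $\psi=\pi(z)^*\varphi-\varphi$. By \eqref{e:comm},
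$$
|V_\varphi(\pi(z)g-g)(\zeta)|\le|V_\psi g(\zeta)|+2\pi\min\{1,|z||\zeta|\}\,|V_\varphi g(\zeta)| .
$$
Since $\|V_\psi\varphi\|_{L^1}\le C|z|$, the first term has norm at most $C|z|$ by \eqref{e:window}. For the second term, insert $\min\{1,|z||\zeta|\}=|z|\int_0^{1/|z|}1_{\{|\zeta|>R\}}\,dR$ and apply Minkowski's inequality.
\end{proof}

\begin{lem}\label{l:moments}
Let $g\in L^2(\R^d)$ be nonzero.
\begin{enumerate}
\item[(a)] If $d=1$, $0<b<1$, $p\le q$, $\frac{1+2b}p+\frac1q\le1$, and the product in \eqref{e:pq} is finite, then $g\in\calS_0^b(\R)$.
\item[(b)] If $d=1$, $g$ has compact support, and $\int|\omega|^2|\wh g|^2<\infty$, then $g\in\calS_0^{1/2}(\R)$.
\item[(c)] If $\int_{|\zeta|>R}|V_\varphi g|^2=O(R^{-3})$, then $\|g\|_*<\infty$ and $\|\pi(z)g-g\|_*\le C|z|^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case the Cauchy-Schwarz inequality gives the hypothesis of Lemma \ref{l:holder}.

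(a) By \eqref{e:marginal}, the function $(|x|^q+|\omega|^p)|V_\varphi g|^2$ is integrable. Furthermore,
$$
\iint_{|\omega|>R}\frac{dx\,d\omega}{|x|^q+|\omega|^p}=CR^{1+p/q-p},\qquad
\iint_{|x|>R}\frac{dx\,d\omega}{|x|^q+|\omega|^p}=CR^{1+q/p-q},
$$
and both exponents are at most $-2b$.

(b) Choose $\varphi$ with compact support. Then $V_\varphi g$ vanishes outside a strip $|x|\le T$, and $\omega V_\varphi g\in L^2(\R^2)$. The integral of $\omega^{-2}$ over the part of the strip where $|\omega|>R$ is $O(R^{-1})$.

(c) On the shell $\rho<|\zeta|\le2\rho$ the variable $\zeta_1$ ranges over a disc of area $4\pi\rho^2$. So the restriction of $V_\varphi g$ to this shell has $Y$-norm at most $C\rho\cdot\rho^{-3/2}$. Now sum over $\rho=2^jR$, $j\ge0$.
\end{proof}

The Zak transform $Zf(x,\omega)=\sum_{k\in\Z^d}f(x+k)e^{-2\pi ik\cdot\omega}$ is unitary from $L^2(\R^d)$ onto $L^2([0,1]^{2d})$. It is quasi-periodic, that is, $Zf(x+m,\omega+n)=e^{2\pi im\cdot\omega}Zf(x,\omega)$ for $m,n\in\Z^d$. For such $m,n$ and for $u\in\R^{2d}$,
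\begin{equation}\label{e:zak}
Z\pi(m,n)f=e^{2\pi i(n\cdot x-m\cdot\omega)}Zf,\qquad|Z\pi(u)f|=|Zf(\,\cdot-u)| .
\end{equation}
Every continuous quasi-periodic function on $\R^2$ has a zero \cite[Section 8.4]{gr}. In the next lemma we write the argument of $Zf$ as $(z,y)$, where $z=(x_1,\omega_1)$. The variable $y$ is absent if $d=1$.

\begin{lem}\label{l:slices}
If $\|f\|_*<\infty$, then $Zf$ has a Borel representative for which $Zf(\cdot,y)$ is continuous and quasi-periodic on $\R^2$ for a.e.\ $y$, and
$$
\int_{[0,1]^{2d-2}}\sup_z|Zf(z,y)|^2\,dy\le C\|f\|_*^2 .
$$
\end{lem}
\begin{proof}
Take $\varphi=\varphi_1\otimes\varphi'$ with normalized Gaussians on $\R$ and $\R^{d-1}$. For $\zeta_1\in\R^2$ let $f_{\zeta_1}\in L^2(\R^{d-1})$ be the inner product of $f$ with $\pi(\zeta_1)\varphi_1$ in the first variable. Then $\int\|f_{\zeta_1}\|_2\,d\zeta_1=\|f\|_*$ and $f=\int\pi(\zeta_1)\varphi_1\otimes f_{\zeta_1}\,d\zeta_1$. Hence
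$$
Zf(z,y)=\int_{\R^2}Z(\pi(\zeta_1)\varphi_1)(z)\,Zf_{\zeta_1}(y)\,d\zeta_1 .
$$
This integral converges absolutely in the space of square integrable functions of $y$ with values in the continuous quasi-periodic functions of $z$. Its norm is at most $\|Z\varphi_1\|_\infty\|f\|_*$.
\end{proof}

We also use two published theorems on Riesz sequences. For rational densities the first goes back to \cite{cmp}.

\begin{thm}\label{t:riesz}
{\rm(a) \cite{clpv}} If $g\in\calS_0(\R)$, $\Lambda\subset\R^2$ is a lattice, and $(g,\Lambda)$ is a Riesz sequence, then $\pi(z)$ leaves $\calG(g,\Lambda)$ invariant only for $z\in\Lambda$.

{\rm(b) \cite{gor}} If $g\in\calS_0(\R^d)$, then $(g,\Lambda)$ is not a Riesz basis of $L^2(\R^d)$ for any $\Lambda\subset\R^{2d}$.
\end{thm}

\section{Weighted Trigonometric Systems in an Arbitrary Order}\label{s:weights}

Let $\T=\R/\Z$, and let $|\eta|$ denote the distance from $\eta\in\T^n$ to $0$. Put $\epsilon_\eta(k)=e^{2\pi ik\cdot\eta}$ and $\wh c(\eta)=\sum_kc(k)e^{-2\pi ik\cdot\eta}$. For a sequence $a$ on $\Z^n\times\{1,\dots,r\}$, the transform $\wh a$ is taken in the first variable and has values in $\C^r$. Vectors in $\C^r$ are multiplied entry by entry, and $\one=(1,\dots,1)$. For a positive semidefinite matrix $W$ we write $W[v]=v^*Wv$. The case $r=1$ suffices for Theorems \ref{t:simple}, \ref{t:subspace}, and \ref{t:higher}.

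\begin{defn}
Let $W:\T^n\to\C^{r\times r}$ be integrable and positive semidefinite, and suppose that no diagonal entry vanishes almost everywhere. Put
$$
E_W(a)=\int_{\T^n}W(\eta)[\wh a(\eta)]\,d\eta .
$$
We call $W$ a \emph{basis weight} if there are an enumeration of $\Z^n\times\{1,\dots,r\}$ and a constant $K$ such that
\begin{equation}\label{e:weight}
E_W(1_Aa)\le K^2E_W(a)
\end{equation}
for all finitely supported $a$ and all initial segments $A$. We call $W$ \emph{regular} if
\begin{equation}\label{e:regular}
\big|W(\eta)[v]^{1/2}-W(\eta')[v]^{1/2}\big|\le C|v|\,|\eta-\eta'|^{1/2},\qquad\eta,\eta'\in\T^n,\ v\in\C^r .
\end{equation}
\end{defn}

For $r=1$, condition \eqref{e:weight} says that some rearrangement of the trigonometric system is a Schauder basis of $L^2(\T^n,W)$. Principal submatrices of a basis weight are basis weights. Also, $E_W(a)>0$ for $a\ne0$, as one sees by letting $A$ end with the first index in the support of $a$.

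\begin{lem}\label{l:average}
Let $W$ be a basis weight and let $\mu$ be a compactly supported probability measure on $\T^n\times(\C\setminus\{0\})^r$. Then
$$
W_\mu(\eta)[v]=\int W(\eta+\zeta)[uv]\,d\mu(\zeta,u)
$$
defines a basis weight. If $W$ is regular, then so is $W_\mu$.
\end{lem}
\begin{proof}
By Tonelli's theorem, $E_{W_\mu}(a)=\int E_W(u\epsilon_\zeta a)\,d\mu(\zeta,u)$. Multiplication by $u\epsilon_\zeta$ commutes with multiplication by $1_A$, which gives the first claim. The second follows from the triangle inequality in $L^2(\mu)$.
\end{proof}

The next proposition is the only place where we examine the enumeration itself. Its last step is a discrete form of the known fact that a nontrivial indicator function does not belong to $H^{1/2}$; see \cite{brezis}.

\begin{prop}\label{p:onepoint}
Let $m\ge1$. There is no continuous basis weight $W$ on $\T^m$ such that $W(\theta)$ is invertible for $\theta\ne0$ and $W(\theta)[\one]\le C|\theta|$ for all $\theta$.
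\end{prop}
\begin{proof}
Suppose that $W$ is such a weight. For scalar sequences on $\Z^m$ let $\|\cdot\|$ be the $\ell^2$ norm, and put
$$
\nabla_ic=c(\cdot+e_i)-c,\qquad\delta(\theta)=\Big(\sum_{i=1}^m|e^{2\pi \mathrm i\theta_i}-1|^2\Big)^{1/2},\qquad[c]^2=\int_{\T^m}\delta\,|\wh c|^2 .
$$
Then $\delta(\theta)\asymp|\theta|$ and $\|\nabla c\|^2:=\sum_i\|\nabla_ic\|^2=\int\delta^2|\wh c|^2$. Therefore $\|\nabla c\|\le C[c]$ and $[c]^2\le\|c\|\,\|\nabla c\|$.

Let $A$ be an initial segment and put $f(k)=1_A(k,1)$. All constants below are independent of $A$. We will use the product rule
\begin{equation}\label{e:product}
\nabla_i(fc)=c\,\nabla_if+f(\cdot+e_i)\nabla_ic
\end{equation}
and the fact that $|\nabla_if|$ takes only the values $0$ and $1$.

\smallskip
\emph{Step 1. For all $c\in\ell^2(\Z^m)$ and all $i$,}
\begin{equation}\label{e:trace}
\|c\,\nabla_if\|\le C[c].
\end{equation}
By continuity we may assume that $c$ is finitely supported. Fix a rapidly decreasing sequence $\kappa$ such that $\wh\kappa=1$ on an open neighborhood $U$ of $0$ and $\|\nabla_i\kappa\|_{\ell^1}\le\frac12$ for all $i$. One can take $\wh\kappa(\theta)=\beta(L\theta)$, where $\beta$ is a smooth bump function equal to $1$ near $0$ and $L$ is large, because then $\|\nabla_i\kappa\|_{\ell^1}=O(1/L)$.

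Put $b=fc$ and $b'=b-\kappa*b$. Off $U$ the matrix $W$ is bounded below by a positive multiple of the identity. We apply \eqref{e:weight} to $a(k,s)=c(k)$. The first component of $1_Aa$ is $b$, so
$$
\|b'\|^2\le C\int_{\T^m\setminus U}|\wh b|^2\le CE_W(1_Aa)\le CK^2\int_{\T^m}W(\theta)[\one]\,|\wh c(\theta)|^2\,d\theta\le C[c]^2 .
$$
Next, since $|b|\le|c|$,
$$
|(\nabla_i\kappa*b)(k)|\le\tfrac12|c(k)|+\sigma(k),\qquad\sigma(k)=\sum_y|\nabla_i\kappa(y)|\,|c(k-y)-c(k)| ,
$$
and $\|\sigma\|\le C\|\nabla c\|$ by the decay of $\kappa$. Now $\nabla_ib=\nabla_ib'+\nabla_i\kappa*b$. Hence, at every $k$ with $\nabla_if(k)\ne0$, formula \eqref{e:product} gives
$$
|c(k)|\le|\nabla_ic(k)|+|\nabla_ib'(k)|+\tfrac12|c(k)|+\sigma(k).
$$
Absorbing $\frac12|c(k)|$, squaring, and summing over these $k$, we obtain \eqref{e:trace}.

\smallskip
\emph{Step 2. An upper bound.} Fix a compactly supported Lipschitz function $\chi_0:\R^m\to[0,1]$ that equals $1$ on $[0,1]^m$. For $R\ge1$ put $\chi(k)=\chi_0(k/R)$ and $h=f\chi$. Then
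$$
\|h\|^2\le\|\chi\|^2\le CR^m,\qquad\|\nabla\chi\|^2\le CR^{m-2},\qquad[\chi]^2\le CR^{m-1}.
$$
Define $c_i\in\ell^2(\Z^m)$ by $\wh{c_i}=\wh{\nabla_ih}/\delta$. Then $|\wh{c_i}|\le|\wh h|$ and $[h]^2=\sum_i\langle\nabla_ih,c_i\rangle$. By \eqref{e:product} and two applications of \eqref{e:trace},
$$
[h]^2\le\sum_i\Big(\|\chi\nabla_if\|\,\|c_i\nabla_if\|+\|\nabla_i\chi\|\,\|c_i\|\Big)\le C[\chi][h]+CR^{m-1}.
$$
Consequently,
\begin{equation}\label{e:upper}
[h]^2\le CR^{m-1}.
\end{equation}

\smallskip
\emph{Step 3. A lower bound.} Let $R=2^J$ with $J\ge1$, and let $Q=\{1,\dots,R\}^m$. Initial segments grow by one element at a time, so we can choose $A$ with $f=1$ on exactly half of $Q$. Note that $h=f$ on $Q$.

There are $R^{2m}/2$ ordered pairs of points of $Q$ at which $f$ has different values, and fewer than $(2R)^m$ possible differences. So for some $y$ at least $2^{-m-1}R^m$ of these pairs have the form $(k,k+y)$.

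Let $0\le j\le J$ and $N=2^{J-j}$. Join $k$ to $k+y$ through the points $k+\lfloor ly/N\rfloor$, $l=0,\dots,N$, rounding in each coordinate. These points lie in $Q$. The steps do not depend on $k$ and have maximum norm at most $2^j$. For each of our pairs, $f$ changes in at least one of the $N$ steps. Hence one of the steps, say $y_j$, satisfies
$$
\|h(\cdot+y_j)-h\|^2\ge2^{-m-1}R^m/N=2^{-m-1}2^jR^{m-1}.
$$
On the other hand,
$$
\sum_{j=0}^J2^{-j}|e^{2\pi iy_j\cdot\theta}-1|^2\le C\sum_{j\ge0}\min\{2^{-j},2^j|\theta|^2\}\le C\delta(\theta).
$$
Integrating against $|\wh h|^2$ gives $(J+1)R^{m-1}\le C[h]^2$. For large $J$ this contradicts \eqref{e:upper}.
\end{proof}

\begin{thm}\label{t:weights}
A regular basis weight is invertible at every point of $\T^n$.
\end{thm}
\begin{proof}
We use induction on $r$, so we may assume that all proper principal submatrices of $W$ are invertible everywhere. Then a nonzero vector in $N(\zeta):=\ker W(\zeta)$ has no zero entry, and so $\dim N(\zeta)\le1$. Suppose that the compact set
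$$
\calN=\{(\zeta,u):u\in N(\zeta),\ |u|=1\}
$$
is not empty. By compactness, the entries of $u$ are bounded away from zero on $\calN$.

Choose a probability measure $\mu$ with support $\calN$. By Lemma \ref{l:average}, $W_\mu$ is a regular basis weight. By continuity, $W_\mu(\eta)[v]=0$ if and only if
\begin{equation}\label{e:stab}
v\,N(\zeta)\subset N(\zeta+\eta)\qquad\text{for all }\zeta\in\T^n .
\end{equation}
The pair $(0,\one)$ satisfies \eqref{e:stab}. If $(\eta,v)$ and $(\eta',v')$ do, then so does $(\eta+\eta',vv')$.

Let $(\eta,v)$ satisfy \eqref{e:stab} with $v\ne0$, and fix $(\zeta,u)\in\calN$. Then $0\ne v^ju\in N(\zeta+j\eta)$ for all $j\ge1$. The ratios of the entries of $v^ju$ are therefore bounded uniformly in $j$, so all entries of $v$ have the same modulus. Moreover, $\eta$ determines $v$ up to a scalar, since $\dim N(\zeta+\eta)\le1$.

The pairs $(\eta,v)$ that satisfy \eqref{e:stab} and have unimodular entries $v_s$ form a nonempty closed subsemigroup of a compact group, hence a closed subgroup. Its projection $H\subset\T^n$ is a closed subgroup, and it is exactly the set where $W_\mu$ is singular. For each $s$, the map $\eta\mapsto v_s/v_1$ is a well-defined continuous character of $H$. It extends to a character $e^{2\pi ik_s\cdot\eta}$ of $\T^n$, where $k_s\in\Z^n$. Put
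$$
W'(\eta)[v]=W_\mu(\eta)\big[(e^{2\pi ik_s\cdot\eta}v_s)_{s=1}^r\big],\qquad W''(\eta)=\int_HW'(\eta+\zeta)\,d\zeta ,
$$
with normalized Haar measure on $H$. The passage from $W_\mu$ to $W'$ amounts to shifting the $s$-th copy of $\Z^n$ by $k_s$. So $W'$ is a regular basis weight, and by Lemma \ref{l:average} so is $W''$. By construction, $W''$ is $H$-invariant, it is invertible off $H$, and $W''[\one]=0$ on $H$.

If $H=\T^n$, then $E_{W''}(a)=0$ for the indicator function $a$ of $\{0\}\times\{1,\dots,r\}$, which is impossible. Otherwise the annihilator of $H$ is $M\Z^m$, where $M$ is an integer $n\times m$ matrix of rank $m\ge1$. The map $\eta\mapsto M^T\eta$ takes $\T^n$ onto $\T^m$, has kernel $H$, and preserves Haar measure. Thus $W''(\eta)=\widetilde W(M^T\eta)$ with a continuous $\widetilde W$ on $\T^m$ that is invertible off $0$.

Applying \eqref{e:weight} for $W''$ to sequences supported in $M\Z^m\times\{1,\dots,r\}$ shows that $\widetilde W$ is a basis weight. Finally, $M^T$ has a real linear right inverse, so \eqref{e:regular} for $W''$ gives $\widetilde W(\theta)[\one]\le C|\theta|$. This contradicts Proposition \ref{p:onepoint}.
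\end{proof}

The square root of a nonnegative Lipschitz function is H\"older continuous of order $\frac12$. So we obtain a statement about classical Fourier series.

\begin{cor}
Let $w\not\equiv0$ be a nonnegative Lipschitz function on $\T^n$. Some rearrangement of the trigonometric system is a Schauder basis of $L^2(\T^n,w)$ if and only if $w$ has no zero.
\end{cor}

\section{Proof of Theorems \ref{t:subspace}, \ref{t:rigid}, and \ref{t:higher}}\label{s:proofs}

On a general lattice the time-frequency shifts do not commute, and the Gram matrix is not given by a weight. The following proof obtains a weight from the test sequences instead.

\begin{proof}[Proof of Theorem \ref{t:rigid}]
The case $\Lambda=\{0\}$ is trivial. Write $\Lambda=B\Z^n$, where $B$ has rank $n\ge1$. Put $g_{k,s}=\pi(Bk)g_s$ and $Dc=\sum_{k,s}c(k,s)g_{k,s}$. Let $K$ be as in \eqref{e:basis}. For finitely supported $c$ with $\|c\|_{\ell^2}=1$, define a matrix function $W_c$ on $\T^n$ by
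$$
W_c(\eta)[v]=\|D(v\epsilon_\eta c)\|_2^2=\Big\|\sum_{k,s}v_se^{2\pi ik\cdot\eta}c(k,s)\,g_{k,s}\Big\|_2^2 .
$$
Its $s$-th diagonal entry has integral $\|c(\cdot,s)\|_{\ell^2}^2\|g_s\|_2^2$.

We claim that $W_c$ satisfies \eqref{e:weight} with the constant $K$. Let $a$ be finitely supported. The Fourier coefficient at $m\in\Z^n$ of the $L^2(\R^d)$-valued polynomial $\eta\mapsto D(\wh a(\eta)\epsilon_\eta c)$ is $\sum_{k,s}a(k-m,s)c(k,s)g_{k,s}$. Write $g_{j+m,s}=\gamma_{m,j}\pi(Bm)g_{j,s}$ with $|\gamma_{m,j}|=1$. Parseval's identity gives
$$
E_{W_c}(a)=\sum_{m\in\Z^n}\Big\|\sum_{j,s}a(j,s)\,\gamma_{m,j}\,c(j+m,s)\,g_{j,s}\Big\|_2^2 .
$$
Applying \eqref{e:basis} to each summand proves the claim.

Next we show that $W_c$ satisfies \eqref{e:regular} with a constant independent of $c$. The form $[\cdot,\cdot]$ is nondegenerate, so there is a linear map $L:\R^n\to\R^{2d}$ with $[Bk,L\theta]=k\cdot\theta$. Put $c'=v\epsilon_\eta c$. By \eqref{e:comm},
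$$
\pi(L\theta)D(\epsilon_\theta c')=\sum_{k,s}c'(k,s)\,\pi(Bk)\pi(L\theta)g_s .
$$
The left hand side has norm $W_c(\eta+\theta)[v]^{1/2}$. Subtracting $Dc'$ and using \eqref{e:bessel}, we find
$$
\big|W_c(\eta+\theta)[v]^{1/2}-W_c(\eta)[v]^{1/2}\big|\le C|v|\sum_s\|\pi(L\theta)g_s-g_s\|_{\calS_0}\le C|v|\,|\theta|^{1/2}.
$$
By \eqref{e:bessel}, the functions $W_c$ are also uniformly bounded.

The upper Riesz bound follows from \eqref{e:bessel}. Suppose that the lower one fails. Then there are finitely supported unit vectors $c_l$ with $W_{c_l}(0)[\one]=\|Dc_l\|_2^2\to0$. By the Arzel\`a-Ascoli theorem, a subsequence of $W_{c_l}$ converges uniformly to some $W$. This limit satisfies \eqref{e:weight}, \eqref{e:regular}, and $W(0)[\one]=0$. Its trace has integral at least $\min_s\|g_s\|_2^2>0$. Delete the indices $s$ for which $W_{ss}\equiv0$; the corresponding rows and columns vanish identically. What remains is a regular basis weight that is singular at $0$, contrary to Theorem \ref{t:weights}.
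\end{proof}

\begin{proof}[Proof of Theorem \ref{t:subspace}]
Suppose that one of the conclusions fails. Then $g\in\calS_0^{1/2}(\R)$ by Lemma \ref{l:moments}(a) or (b). By Theorem \ref{t:rigid}, $(g,\Lambda)$ is a Riesz sequence. By \eqref{e:comm}, the assumption $\pi(z)g\in\calG(g,\Lambda)$ implies that $\pi(z)$ leaves $\calG(g,\Lambda)$ invariant. Since $z\notin\Lambda$, this contradicts Theorem \ref{t:riesz}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:periodic}]
Let $\Lambda$ be the disjoint union of the cosets $z_s+\Lambda_0$, $s=1,\dots,r$, and suppose that $g\in\calS_0^{1/2}(\R^d)$. By \eqref{e:comm}, the functions $g_s=\pi(z_s)g$ also belong to this space. Theorem \ref{t:rigid}, applied on $\Lambda_0$, shows that $(g,\Lambda)$ is a Riesz basis. This contradicts Theorem \ref{t:riesz}(b). The statement for $d=1$ follows from Lemma \ref{l:moments}.
\end{proof}

For Theorem \ref{t:higher} the weight $|Zg|^2$ need not be regular. We make it regular by averaging it over its own zeros.

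\begin{proof}[Proof of Theorem \ref{t:higher}]
Suppose that the upper limit is finite. By \eqref{e:marginal}, $\int_{|\zeta|>R}|V_\psi g|^2=O(R^{-3})$ for every Schwartz function $\psi$. Let $U$ be a metaplectic operator associated with $S$. It preserves the Schwartz class, and $U\pi(z)U^*$ is a unimodular multiple of $\pi(Sz)$ \cite[Section 9.4]{gr}. Hence $|V_\varphi(U^*g)(\zeta)|=|V_{U\varphi}g(S\zeta)|$. Replacing $g$ by $U^*g$, we may assume that $\Lambda=\Z^{2d}$ and, by Lemma \ref{l:moments}(c), that
$$
\|g\|_*<\infty,\qquad\|\pi(u)g-g\|_*\le C|u|^{1/2}.
$$
By \eqref{e:basis} and \eqref{e:zak}, $|Zg|^2$ is a scalar basis weight on $\T^{2d}$.

We use the representatives from Lemma \ref{l:slices}. For a.e.\ $y$ the function $Zg(\cdot,y)$ is continuous and quasi-periodic, so it has a zero in $[0,1]^2$. Let $z(y)$ be the lexicographically smallest one, which depends measurably on $y$. The formula
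$$
N(f)^2=\int_{[0,1]^{2d-2}}|Zf(z(y),y)|^2\,dy
$$
defines a seminorm with $N(f)\le C\|f\|_*$ and $N(g)=0$. Put
$$
w(u)=N(\pi(-u)g)^2=\int_{[0,1]^{2d-2}}\big|Zg\big((z(y),y)+u\big)\big|^2\,dy .
$$
This is an average of translates of $|Zg|^2$, so it is a basis weight by Lemma \ref{l:average}. Since $\|\cdot\|_*$ is invariant under time-frequency shifts,
$$
\big|w(u+\theta)^{1/2}-w(u)^{1/2}\big|\le C\big\|\pi(-u)\big(\pi(-\theta)g-g\big)\big\|_*\le C|\theta|^{1/2}.
$$
Thus $w$ is regular. But $w(0)=0$, which contradicts Theorem \ref{t:weights}.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:examples}

The assumption in (a) means that $p<2+p/q$. Choose $a_1\in(0,\frac12)$ with
\begin{equation}\label{e:choice}
p<2a_1+1+p/q,
\end{equation}
and put $a_2=a_1q/p\ge a_1$. We modify the zero of the Zak transform of a Gaussian so that it has order $a_1$ in $x$ and order $a_2$ in $\omega$.

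\begin{lem}\label{l:example}
There is $g\in L^2(\R)$ for which the product in \eqref{e:pq} is finite and
\begin{equation}\label{e:model}
|Zg(z_0+u)|^2\asymp|u_1|^{2a_1}+|u_2|^{2a_2},\qquad u\in\T^2,\quad z_0=(\tfrac12,\tfrac12).
\end{equation}
\end{lem}
\begin{proof}
Let $\varphi_0(t)=e^{-\pi t^2}$. Then $Z\varphi_0(x,\omega)=e^{-\pi x^2}\vartheta(\omega-ix)$, where $\vartheta(\xi)=\sum_ke^{-\pi k^2-2\pi ik\xi}$ is Jacobi's theta function. Its zeros are simple and form the set $\frac{1+i}2+\Z+i\Z$. So on the square $[-\frac12,\frac12]^2$ we have $Z\varphi_0(z_0+u)=(u_1+iu_2)F(u)$ with $F$ smooth and free of zeros.

For $u\ne0$ let $\rho=\rho(u)>0$ be the solution of $\rho^{-2/a_1}u_1^2+\rho^{-2/a_2}u_2^2=1$, and put
$$
P(u)=\rho\cdot\big(\rho^{-1/a_1}u_1+i\rho^{-1/a_2}u_2\big).
$$
Both $\rho$ and $P$ are smooth off the origin and homogeneous of degree one under the dilations $u\mapsto(t^{1/a_1}u_1,t^{1/a_2}u_2)$. Moreover, $|P|=\rho\asymp|u_1|^{a_1}+|u_2|^{a_2}$.

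The quotient $P(u)/(u_1+iu_2)$ has positive real part, so it has a smooth logarithm $\ell$ on $\R^2\setminus\{0\}$. Choose a smooth function $\psi$ with values in $[0,1]$, compactly supported in the open square and equal to $1$ near $0$. Define
$$
G(z_0+u)=Z\varphi_0(z_0+u)\,e^{\psi(u)\ell(u)}
$$
on the square, extend $G$ quasi-periodically, and let $g=Z^{-1}G$. Near $u=0$ we have $G(z_0+u)=P(u)F(u)$, so \eqref{e:model} holds.

To estimate the moments, take $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\beta(2^jt)=1$ for $t>0$. For $j\ge j_0$, with $j_0$ large, let $G_j$ be the quasi-periodic extension of $\beta(2^j\rho(u))G(z_0+u)$, and let $g_j=Z^{-1}G_j$. The remainder $G-\sum_{j\ge j_0}G_j$ is smooth and quasi-periodic, so it is the Zak transform of a Schwartz function.

Put $\nu=1/a_1+1/a_2$. The support of $G_j$ in the unit square has measure $O(2^{-j\nu})$. By homogeneity, for every integer $N\ge0$,
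$$
\|\partial_i^NG_j\|_{L^2([0,1]^2)}\le C_N\,2^{jN/a_i}\,2^{-j(1+\nu/2)},\qquad i=1,2 .
$$
The Zak transform turns differentiation into $\partial_x$ and multiplication by $t$ into $x+\frac i{2\pi}\partial_\omega$. Hence $\|\omega^N\wh{g_j}\|_2$ and $\|t^Ng_j\|_2$ obey the same bounds, with $i=1$ and $i=2$ respectively. By H\"older's inequality they do so for noninteger powers as well. Since $p/a_1=q/a_2$,
$$
\big\||\omega|^{p/2}\wh{g_j}\big\|_2+\big\||t|^{q/2}g_j\big\|_2\le C\,2^{j(p/(2a_1)-1-\nu/2)} .
$$
The exponent is negative by \eqref{e:choice}, so we can sum over $j$.
\end{proof}

\begin{lem}\label{l:order}
If $g\in L^2(\R)$ satisfies \eqref{e:model}, then for every $d\ge1$ the system $(g^{\otimes d},\Z^{2d})$, suitably ordered, is a Schauder basis of $L^2(\R^d)$.
\end{lem}
\begin{proof}
The system is complete by \eqref{e:zak}, because its Zak transform is nonzero almost everywhere. It remains to find an enumeration that satisfies \eqref{e:weight} for the $d$-th tensor power of $w(u)=|u_1|^{2a_1}+|u_2|^{2a_2}$. The translation by $z_0$ plays no role.

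Since $2a_1<1$, the operators that restrict a Fourier series to a finite interval of frequencies are uniformly bounded on $L^2(\T,|t|^{2a_1})$; see \cite{babenko,hmw}. They are also contractions on $L^2(\T)$. So they are bounded on $L^2(\T,|t|^{2a_1}+c)$, uniformly in $c\ge0$.

Applying this on the lines $u_2=\text{const}$, we see that restriction to $\{k:k_1\in I\}$ is bounded on $L^2(\T^2,w)$, uniformly in the interval $I$. Because $a_2\ge a_1$, the triangle inequality gives
$$
w(t,t+s)\asymp|t|^{2a_1}+|s|^{2a_2}.
$$
On the line $u=(t,t+s)$ the character with index $k$ has frequency $k_1+k_2$. So restriction to $\{k:k_1+k_2\in I\}$ is uniformly bounded as well.

Use $(k_1,k_1+k_2)$ as coordinates in each of the $d$ copies of $\Z^2$. By composition and tensor products, the restrictions to all boxes in $\Z^{2d}$ are uniformly bounded. Enumerate $\Z^{2d}$ by increasing maximum norm, and lexicographically among points of equal norm. A lexicographic initial part of a cube is a disjoint union of at most $2d$ boxes. Therefore the indicator function of every initial segment is a signed sum of at most $4d+1$ indicator functions of boxes. This proves \eqref{e:weight}.
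\end{proof}

\begin{proof}[Proof of Theorems \ref{t:sharp} and \ref{t:simple}]
Part (a) of Theorem \ref{t:sharp} follows from the two lemmas. For (b), apply Lemma \ref{l:example} with both exponents equal to $\max\{p,2+2b\}<3$. The resulting function lies in $\calS_0^b(\R)$ by Lemma \ref{l:moments}(a). Its $d$-th tensor power has the required moments. It lies in $\calS_0^b(\R^d)$ because the $\calS_0$ norm is multiplicative on tensor products. It generates a Schauder basis by Lemma \ref{l:order}, and this is not a Riesz basis by Theorem \ref{t:riesz}(b).

Theorem \ref{t:simple} is the case $d=1$, $\Lambda=\Z^2$ of Theorems \ref{t:higher} and \ref{t:sharp}(b).
\end{proof}

\begin{prob}
The proof of Theorem \ref{t:rigid} uses all lattice translates of an initial segment, and the proof of Theorem \ref{t:higher} uses the Zak transform. The following questions are not settled by these arguments.
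\begin{enumerate}
\item Can a Gabor Schauder basis over a nonperiodic set have a generator with finite third moments in time and frequency?
\item Does Theorem \ref{t:higher} hold for nonsymplectic lattices when $d\ge2$? For these, Corollary \ref{c:periodic} and Lemma \ref{l:holder} give \eqref{e:pq} with $p=q=2d+1$.
\item For which lattices of density less than one can the range \eqref{e:range} in Theorem \ref{t:subspace} be enlarged?
\end{enumerate}
\end{prob}

\end{document}
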